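# Global well-posedness of the periodic fractional cubic NLS below the pseudo-Galilean exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\frac12<\alpha<1$, the cubic Schrödinger equation with dispersion $|k|^{2\alpha}$ on the circle was known to be well-posed in $H^s$ only for $s\ge\frac{1-\alpha}2$, even locally in time. We prove that the defocusing equation is globally well-posed in a range of $s$ strictly below this exponent, where the flow is continuous but not uniformly continuous. The main new tool is a polynomial Lipschitz bound for the defocusing cubic NLS flow on $L^2(\mathbb R)$. We also prove global well-posedness of the focusing fractional equation for all $s\ge\frac{1-\alpha}2$.

## 1. Introduction

Fix $\alpha\in(\frac12,1)$ and consider, on $\mathbb T=\mathbb R/2\pi\mathbb Z$,
$$i\partial_tu=\omega(D)u+\iota|u|^2u,\qquad \omega(k)=|k|^{2\alpha}.\tag{1.1}$$
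The equation is defocusing for $\iota=1$ and focusing for $\iota=-1$. Its pseudo-Galilean exponent is $s_g=\frac{1-\alpha}2$.

### Previous results

- Demirbas, Erdoğan and Tzirakis [DET] proved local well-posedness for $s>s_g$ and global well-posedness for $s>\frac{10\alpha+1}{12}$, for both signs.
- Cho, Hwang, Kwon and Lee [CHKL] proved local well-posedness for $s\ge s_g$, for both signs. On the line they showed that uniform continuity fails below $s_g$. They left this question open on $\mathbb T$ for $0\le s<s_g$.
- Megretski and Skouloudis [MS] proved global well-posedness of the defocusing equation for $s\ge s_g$. To my knowledge this is the best previous result. They showed that the flow cannot be $C^3$ below $s_g$, and conjectured that $s_g$ is sharp. Their definition of well-posedness includes local uniform continuity.

### New results

Write $\|u\|_{X^{s,b}}=\|\langle k\rangle^s\langle\tau+\omega(k)\rangle^b\,\widetilde u(\tau,k)\|_{L^2_\tau\ell^2_k}$, where $\widetilde u$ is the space-time Fourier transform.

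**Theorem 1.1.** *There is an absolute constant $c>0$ with the following property. Let $\iota=1$ and*
$$\epsilon=c(1-\alpha)(2\alpha-1)^2,\qquad \sigma=s_g-6\epsilon,\qquad b=\tfrac7{16}.$$
*Then (1.1) is globally well-posed in $H^s(\mathbb T)$ for every*
$$s\ \ge\ \frac{1-\alpha}2-\epsilon .$$
*More precisely, the following hold for every compact interval $I\ni0$.*

1. *Each $u_0\in H^s$ generates a solution $u\in C(I;H^s)$ with $1_Iu\in X^{\sigma,b}$.*
2. *This solution is unique among distributional solutions $u\in C(I;H^\sigma)$ with $1_Iu\in X^{\sigma,b}$.*
3. *The map $u_0\mapsto u$ from $H^s$ to $C(I;H^s)$ is continuous, and bounded on bounded sets.*

The uniqueness class is contained in $L^4(I\times\mathbb T)$, so the nonlinearity is well defined. It contains the solutions constructed in [DET, CHKL, MS].

**Theorem 1.2.**

(a) *The focusing equation is globally well-posed in $H^s(\mathbb T)$ for every $s\ge s_g$.*

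(b) *Let $\iota=1$, $0\le s<s_g$ and $T>0$. The solution map into $C([0,T];H^s)$, restricted to smooth data, is not uniformly continuous on any ball about $0$ in $H^s(\mathbb T)$.*

Thus $s_g$ is the threshold for uniform continuity, as conjectured in [CHKL, MS]. It is not the threshold for existence, uniqueness and continuous dependence. The constant $c$ is effective but small, and I do not claim that the range in Theorem 1.1 is optimal.

The proof uses the following theorem on the integrable equation
$$i\partial_tq=-\partial_x^2q+2|q|^2q,\qquad x\in\mathbb R.\tag{1.2}$$

**Theorem 1.3.** *There is an absolute constant $C$ such that any two solutions of (1.2) with $L^2$ norms at most $M$ satisfy*
$$\|q_1(t)-q_2(t)\|_{2}\le(2+|t|M^4)^C\|q_1(0)-q_2(0)\|_{2}.$$

Iterating the local theory gives only an exponential bound.

### Strategy

Near frequency $N$, an $H^s$ solution of (1.1) rescales to an approximate solution of (1.2) of size $N^{s_g-s}$. This approximation was used in [CHKL] to prove ill-posedness. We use it to prove stability.

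We cut frequency space into blocks, at places where the solutions have little mass. The interaction between blocks then gains a fixed negative power of $N$. By Theorem 1.3, the dynamics inside a block loses only $N^{O(\epsilon)}$.

The a priori bounds combine frequency-dependent time scales [KT, IKT] with modified energies [CKSTT]. Modified energies were applied to (1.1) in [MS].

## 2. Polynomial stability of the cubic NLS

In this section all constants are absolute and $M\ge2$, so constants can be absorbed into $M^C$.

**Proposition 2.1.** *Let $q$ be a Schwartz solution of (1.2) with $\|q\|_2\le M$. Every Schwartz solution of*
$$i\partial_tv=-\partial_x^2v+L_qv,\qquad L_qv=4|q|^2v+2q^2\bar v,\tag{2.1}$$
*satisfies $\|v(t)\|_2\le M^C\|v(t')\|_2$ for all $t,t'\in[0,1]$.*

Theorem 1.3 follows by integrating along the segment joining the two data, and then using scaling and density.

### 2.1. A formula for the linearized flow

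We recall the standard scattering theory for Schwartz potentials [FT, Part I]. Put $\sigma_3=\operatorname{diag}(1,-1)$ and $Q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix}$. Equation (1.2) is the compatibility condition for
$$\psi_x=(-i\lambda\sigma_3+Q)\psi,\qquad
\psi_t=(-2i\lambda^2\sigma_3+2\lambda Q-i|q|^2\sigma_3+i\sigma_3Q_x)\psi.\tag{2.2}$$

Write $\eta=\operatorname{Im}\lambda$ and $\vartheta=\lambda x+2\lambda^2t$. For $\eta\ge0$, system (2.2) has Jost solutions
$$f\sim e^{-i\vartheta}(1,0)^T\quad(x\to-\infty),\qquad g\sim e^{i\vartheta}(0,1)^T\quad(x\to+\infty).$$
They are holomorphic for $\eta>0$ and smooth up to $\eta=0$. The function $a(\lambda)=\det(f,g)$ has no zeros in $\eta\ge0$.

If $\psi$ solves (2.2), so does $\psi^*(\lambda)=(\overline{\psi_2(\bar\lambda)},\overline{\psi_1(\bar\lambda)})^T$. For real $\lambda$,
$$f=ag^*+\beta g,\qquad |a|^2-|\beta|^2=|f_1|^2-|f_2|^2=|g_2|^2-|g_1|^2=1,\tag{2.3}$$
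and $r=\beta/a$ is a Schwartz function of $\lambda$, independent of $(t,x)$.

Set $\Psi=(f/a,\ g)$ for $\eta>0$ and $\Psi=(g^*,\ f^*/\overline{a(\bar\lambda)})$ for $\eta<0$. Then
$$\Psi e^{i\vartheta\sigma_3}=\mathrm{Id}+m_1/\lambda+O(|\lambda|^{-2}),\qquad 2i(m_1)_{12}=q.$$
These relations can be differentiated along smooth families of Schwartz solutions.

For $\eta<0$ we define $f=f^*$, $g=g^*$ and $a=\det(f,g)$. On the real axis, unmarked symbols denote limits from above. We write $[F](\lambda)=F(\lambda+i0)-F(\lambda-i0)$. Solutions of (2.1) then satisfy
$$v(t,x)=\frac1\pi\int_{\mathbb R}\Big[\frac{g_1(t,x)^2}{a^2}\int_{\mathbb R}(\bar vf_1^2-vf_2^2)(t',y)\,dy\Big]d\lambda.\tag{2.4}$$

This is Kaup's squared eigenfunction expansion [K]. We recall its Riemann–Hilbert derivation (compare [YK]). Realize $v$ as the derivative $\dot q$ of a family of solutions. Integrating $\partial_x\det(f,\dot f)=\bar vf_1^2-vf_2^2$ at time $t'$ gives
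$$a^2\dot r=\int(\bar vf_1^2-vf_2^2)(t',y)\,dy.$$
By (2.3), the boundary values of $\Psi$ are $(g^*+rg,\ g)$ and $(g^*,\ g+\bar rg^*)$. Hence $X=(\dot\Psi\Psi^{-1})_{12}$ has jump
$$[X]=-\dot r\,g_1^2-\overline{\dot r}\,(g_1^*)^2.$$
Since $X=v/(2i\lambda)+O(|\lambda|^{-2})$, Cauchy's theorem gives $\int[X]\,d\lambda=-\pi v$. This is (2.4).

### 2.2. The kernel estimate

Fix $p=(t,x)$ and $p'=(t',y)$ with $t,t'\in[0,1]$. Define the matrices
$$G^+(\lambda)=g(p)f(p')^T/a,\qquad G^-(\lambda)=f(p)g(p')^T/a .$$
We use Hilbert–Schmidt norms. A priori each of $G^\pm$ is only exponentially bounded in $M$, but we shall see that $|G^+||G^-|$ is polynomially bounded. The next lemma, a harmonic measure estimate of Beurling–Carleman type, selects one bounded factor on a whole disc.

**Lemma 2.2.** *Let $E^\pm$ be matrix-valued holomorphic functions near $\{|\lambda|\le1\}$, bounded on that disc by $e^n$, where $n\ge1$. Let $R\ge1$ and $\delta=2^{-k}\le n^{-12}$. Suppose that $\min(|E^+|,|E^-|)\le R$ wherever $|\eta|\ge\delta$. Then one of $E^\pm$ is bounded by $eR$ on all of $\{|\lambda|\le\delta\}$.*

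*Proof.* Let $m_\pm(\varrho)$ be the maximum over $|\lambda|\le\varrho$ of the subharmonic function $\log^+(|E^\pm|/R)$. For $2\delta\le \varrho\le1$, the set $|\eta|\ge \varrho/2$ occupies two thirds of the circle $|\lambda|=\varrho$. So one of the two subharmonic functions vanishes on at least a third of this circle.

The Poisson kernel is at least $\frac13$ at points with $|\lambda|\le \varrho/2$. Hence $(m_+m_-)(\varrho/2)\le\frac89(m_+m_-)(\varrho)$. Since $(9/8)^6>2$, iteration gives $(m_+m_-)(\delta)\le\delta^{1/6}n^2\le1$. ∎

**Lemma 2.3.** *If $\chi\in C^3$ is supported in an interval of length $2$, then, uniformly in $p$ and $p'$,*
$$\Big|\int_{\mathbb R}\chi(\lambda)\,[G^+\otimes G^+](\lambda)\,d\lambda\Big|\le M^C\|\chi\|_{C^3}.$$

*Proof.* The Galilean transformation $q\mapsto e^{i(\xi x-\xi^2t)}q(t,x-2\xi t)$ replaces each Jost solution $\psi$ by
$$e^{i(\xi x-\xi^2t)\sigma_3/2}\psi(t,x-2\xi t,\lambda+\xi/2).$$
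By this symmetry and a partition of unity, it suffices to treat $\chi$ supported in $|\lambda|\le M^{-C_0}$, for an absolute $C_0$ of our choice. Below, $|\lambda|\le3$.

*Step 1: bounds off the real axis.* Every solution of (2.2) has $|\psi|$ comparable to a constant on spatial intervals of length $M^{-2}$, because $\int|q|\le1$ over such an interval.

Let $\phi\ge0$ be a bump function on such an interval. Use the second equation of (2.2), and integrate the $Q_x$ term by parts using the first. This gives
$$\Big|\frac d{dt}\int\phi|\psi|^2dx\Big|\lesssim\int\big(\phi(1+|q|^2)+|\phi'||q|\big)|\psi|^2dx\lesssim M^4\int\phi|\psi|^2dx .$$
Consequently,
$$|\psi(p)|\le e^{C(M^4+M^2|x-y|)}|\psi(p')|.\tag{2.5}$$

Next, $\partial_x(|\psi_1|^2-|\psi_2|^2)=2\eta|\psi|^2$. For $\eta>0$, integrate from $-\infty$ for $f$ and from $+\infty$ for $g$, and use local comparability:
$$|f_1|^2-|f_2|^2\gtrsim\eta M^{-2}|f|^2,\qquad |g_2|^2-|g_1|^2\gtrsim\eta M^{-2}|g|^2.\tag{2.6}$$
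Since $|a|\ge(|f_1|-|f_2|)|g_2|$, we obtain
$$\frac{|f||g|}{|a|}\lesssim\frac{M^2}{|\eta|}\ \text{ at every }(t,x),\qquad |G^+||G^-|\lesssim\frac{M^4}{\eta^2}.\tag{2.7}$$
By symmetry, these bounds and the next two hold in both half-planes. From (2.5) and (2.7),
$$|G^\pm|\le|\eta|^{-1}e^{C(M^4+M^2|x-y|)}.\tag{2.8}$$

For $\eta>0$, the function $e^{2\eta x}(|g_2|^2-|g_1|^2)$ decreases in $x$, and $e^{-2\eta x}(|f_1|^2-|f_2|^2)$ increases. Combine this with (2.6), (2.7), and (2.5) at a fixed spatial point:
$$|G^\pm|\le e^{CM^4}|\eta|^{-3/2}e^{-|\eta||x-y|}\qquad\text{if }\pm(x-y)\ge0.\tag{2.9}$$

*Step 2: removing the jump.* Let $\mathcal T(\lambda)$ be the transfer matrix of (2.2) from $p'$ to $p$. Then
$$S:=G^--G^+=\mathcal T\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
is entire. By (2.3),
$$[G^-]=[G^+]=|a|^{-2}\big(f(p)f^*(p')^T+g(p)g^*(p')^T\big).$$
Thus $|[G^\pm]|\le\sqrt{\rho(p)\rho(p')}$, where $\rho=(|f|^2+|g|^2)/|a|^2$.

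In the upper half-plane, the holomorphic function $H=(f_1g_2+f_2g_1)/a$ satisfies
$$\operatorname{Re}H=|a|^{-2}(|f_1g_2|^2-|f_2g_1|^2)\ge0.$$
On the real axis $\operatorname{Re}H=\rho/2$, by (2.3). The Poisson representation and (2.7) therefore give $\int_{-3}^3\rho\,d\lambda\lesssim|H(i)|\lesssim M^2$. It follows that
$$K(\lambda)=\frac1{2\pi i}\int_{-3}^3\frac{[G^+](\xi)}{\xi-\lambda}\,d\xi\qquad\text{satisfies}\qquad|K|\lesssim M^2/|\eta|.$$
By the Plemelj formula and Morera's theorem, $E^\pm=G^\pm-K$ is holomorphic in $|\lambda|<3$.

*Step 3: one of $G^\pm$ is polynomially bounded.* By the sub-mean value inequality for $\log|E|$, a bound $|E|\le e^n|\eta|^{-2}$ on $|\lambda|\le2$ implies $|E|\le e^{n+C}$ on $|\lambda|\le1$.

Suppose $x\ge y$; otherwise interchange the signs in this step. By (2.9), $|E^+|\le e^{n_1}$ on the unit disc, with $n_1=CM^4$. Let $\delta_1$ be the largest dyadic number not exceeding $n_1^{-12}$, and let $C'$ be a large constant.

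- If $x-y\ge C'M^4/\delta_1$, then (2.9) gives $|G^+|\le1$ for $|\eta|\ge\delta_1$. Apply Lemma 2.2 to the pair $(E^+,E^+)$, with $R=CM^2/\delta_1$.
- Otherwise (2.8) gives $|E^\pm|\le e^{n_2}$ on the unit disc, with $n_2=M^C$. By (2.7), Lemma 2.2 applies to $(E^+,E^-)$, with $\delta\sim n_2^{-12}$ and $R=CM^2/\delta$.

In both cases, for an absolute $C$ and $\delta=M^{-C}$, one of $G^\pm$ is bounded by $M^C/|\eta|$ throughout $|\lambda|\le\delta$.

*Step 4: conclusion.* If the bounded factor is $G^+$, set $F=G^+\otimes G^+$. If it is $G^-$, set
$$F=G^+\otimes G^+-S\otimes S=G^+\otimes G^-+G^-\otimes G^+-G^-\otimes G^-.$$
In either case $[F]=[G^+\otimes G^+]$. Using (2.7), $|F|\le M^C\eta^{-2}$ on $|\lambda|\le\delta$.

For $\chi$ supported in $[-\delta/2,\delta/2]$, take the almost analytic extension
$$\tilde\chi(\xi+i\eta)=\big(\chi+i\eta\chi'-\tfrac12\eta^2\chi''\big)(\xi)\,\chi_0(\eta/\delta),$$
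where $\chi_0\in C_c^\infty(-\frac12,\frac12)$ equals $1$ near $0$. Then $|\bar\partial\tilde\chi|\lesssim\delta^{-3}\eta^2\|\chi\|_{C^3}$. Stokes' theorem gives
$$\Big|\int\chi[F]\,d\lambda\Big|\le2\iint|\bar\partial\tilde\chi||F|\le M^C\|\chi\|_{C^3}.\qquad∎$$

### 2.3. Proof of Proposition 2.1

Let $\mathcal W$ be the set of wave packets $e^{i\xi x}\varphi(x)$, where $\xi\in\mathbb R$, the smooth complex function $\varphi$ is supported in an interval of length $2$, and $\|\varphi\|_{C^1}\le1$. Put $\|h\|_{\mathcal W}=\sup_{w\in\mathcal W}|\int h\bar w|$.

*Step 1: if $v(t')\in\mathcal W$, then $\|v(t)\|_{\mathcal W}\le M^C$.* Pair (2.4) with a packet. Insert a partition of unity $\sum_{j\in\mathbb Z}\chi(\lambda-j)$ with $\operatorname{supp}\chi\subset[-1,1]$. By (2.2),
$$\int e^{i\xi x}\varphi\,\psi_1^2\,dx=\frac i{\xi-2\lambda}\int e^{i\xi x}(\varphi'\psi_1^2+2q\varphi\,\psi_1\psi_2)\,dx.$$
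The analogous identity for $\psi_2^2$ has $\xi+2\lambda$ and $\bar q$ in place of $\xi-2\lambda$ and $q$.

Use these identities in each of the $x$ and $y$ integrals whenever the corresponding $|\xi\mp2j|$ is at least $4$. Since $\|q\varphi\|_1\lesssim M$, Lemma 2.3 bounds the $j$th piece by two terms of the form
$$M^C\langle j-j_1\rangle^{-1}\langle j-j_2\rangle^{-1},$$
where $j_1,j_2\in\mathbb R$ depend only on the packets. By Cauchy–Schwarz, the sum over $j$ is at most $M^C$.

*Step 2: a refined Strichartz estimate.* For $K\ge10$ we claim that
$$\|e^{it\partial_x^2}h\|_{L^4([0,1]\times\mathbb R)}^4\lesssim K^{-1}\|h\|_2^4+K^3\|h\|_2^2\|h\|_{\mathcal W}^2.\tag{2.10}$$
Majorize $1_{[0,1]}$ by a Schwartz function with Fourier support in $[-1,1]$. Write $h=\sum h_k$, using a smooth nonnegative unit-scale partition of frequency space, and expand the fourth power.

The kernel of $h\mapsto e^{it\partial_x^2}h_k$ is a translated and modulated Schwartz function. It is therefore a sum of packets with total coefficient $O(\langle t\rangle^C)$, so $\|e^{it\partial_x^2}h_k\|_\infty\lesssim\langle t\rangle^C\|h\|_{\mathcal W}$. By Hölder's inequality, the terms whose four indices lie within distance $K$ of each other contribute $O(K^3\|h\|_2^2\|h\|_{\mathcal W}^2)$.

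In the other terms, the frequencies $\xi,\ \xi+j,\ \xi+j+l,\ \xi+l$ satisfy $|jl|\le1$ and $|j|+|l|\gtrsim K$. By symmetry we may assume $|j|\lesssim1/K$. These terms contribute at most a constant times
$$\int_{|j|\lesssim1/K}\Big(\int|\hat h(\xi)\hat h(\xi+j)|\,d\xi\Big)^2dj\lesssim K^{-1}\|h\|_2^4.$$
This proves (2.10).

*Step 3: the weak norm controls the $L^2$ norm.* Let $\mathcal DF=-i\int_{t_0}^te^{i(t-t'')\partial_x^2}F(t'')\,dt''$. On an interval $I\ni t_0$ with $|I|\le1$, the $L^8_tL^4_x$ Strichartz estimates give
$$\|e^{it\partial_x^2}h\|_{L^4_{t,x}}\lesssim|I|^{\frac18}\|h\|_2,\qquad
|I|^{-\frac14}\|\mathcal DF\|_{L^4_{t,x}}+\|\mathcal DF\|_{L^\infty L^2}\lesssim\|F\|_{L^{4/3}_{t,x}}.\tag{2.11}$$

Divide $[0,1]$ into $O(M^4)$ intervals $I_j=[t_j,t_{j+1}]$, each of length at most a small multiple of $M^{-4}$. On each of them, (2.11) gives
$$\|q\|_{L^4_{t,x}}\lesssim|I_j|^{1/8}M,\qquad \|v\|_{L^4_{t,x}}\le2\|e^{i(t-t_j)\partial_x^2}v(t_j)\|_{L^4_{t,x}}.$$
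On $[0,1]$ we also have $\sup_t\|v(t)\|_2\le\|v(t')\|_2+C\|q\|_{L^4_{t,x}}^2\|v\|_{L^4_{t,x}}$. Apply (2.10) with $K$ a large power of $M$ and absorb the small term. For every Schwartz solution of (2.1), this gives
$$\sup_t\|v(t)\|_2\le2\|v(t')\|_2+M^C\sup_t\|v(t)\|_{\mathcal W}.\tag{2.12}$$

*Step 4: duality.* If $w$ solves (2.1) and $w(t)\in\mathcal W$, then Steps 1 and 3 give $\|w(t')\|_2\le M^C$. For any two solutions of (2.1), $\operatorname{Im}\int v\bar w$ is constant in time. Since $i\mathcal W=\mathcal W$, every Schwartz solution satisfies $\|v(t)\|_{\mathcal W}\le M^C\|v(t')\|_2$. A second application of (2.12) finishes the proof. ∎

### 2.4. Approximate solutions

**Corollary 2.4.** *There is an absolute $C_*\ge1$ with the following property. Let $M\ge2$ and $I=[0,T]$ with $T\le1$. Suppose that, on $I\times\mathbb R$ and for $j=1,2$,*
$$\zeta_j=e^{it\partial_x^2}\zeta_j^0+\mathcal D(2|\zeta_j|^2\zeta_j)+\rho_j,\qquad\|\zeta_j^0\|_2+\|\zeta_j\|_{L^4}\le M,\qquad\|\rho_j\|_{L^4}\le M^{-C_*},$$
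*where $t_0=0$ in $\mathcal D$. Then*
$$\|\zeta_1-\zeta_2\|_{L^4}\le M^{C_*}\big(\|\zeta_1^0-\zeta_2^0\|_2+\|\rho_1-\rho_2\|_{L^4}\big).$$

*Proof.* Let $q$ be a Schwartz solution with $\|q\|_2\le2M$. We first show that, for $w,H\in L^4$,
$$w=H+\mathcal D(L_qw)\quad\Longrightarrow\quad\|w\|_{L^4}\le M^C\|H\|_{L^4}.\tag{2.13}$$
The function $w-H$ solves (2.1) with zero data and forcing $L_qH\in L^{4/3}$. Split the forcing among the intervals $I_j$. The response to the $j$th piece is controlled on $I_j$ by (2.11). Afterwards it solves the homogeneous equation. It is then controlled in $L^\infty L^2$ by Proposition 2.1 and density, and hence in $L^4$. Summing over $j$ proves (2.13).

Let $C_1$ be large. If $\|\zeta_1^0-\zeta_2^0\|_2\ge M^{-C_1}$, the conclusion is trivial for $C_*\ge C_1+2$. Otherwise choose a Schwartz datum $q(0)$ within $M^{-C_1}$ of $\zeta_1^0$, and put $w_j=\zeta_j-q$. By (2.11) and (2.13), on each $[0,t]\subset I$,
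$$\|w_j\|_{L^4}\le M^C\big(M^{-C_1}+\|w_j\|_{L^4}^2+\|w_j\|_{L^4}^3\big),$$
with $C$ independent of $C_1$. By continuity in $t$, $\|w_j\|_{L^4}\le 2M^{C-C_1}$.

Now apply (2.13) to $w_1-w_2$. The quadratic and cubic terms contribute at most $M^{C'-C_1}\|w_1-w_2\|_{L^4}$, with $C'$ independent of $C_1$. They are absorbed when $C_1$ is large. ∎

## 3. Multilinear estimates on the circle

From now on constants may depend on $\alpha$, and $\mathbb T$ carries normalized measure. We fix
$$\nu=(1-\alpha)(2\alpha-1)^2,\qquad\theta=\frac\nu4,\qquad\kappa=\frac\theta{100},\qquad\epsilon=\frac\kappa{12(C_*+2)},\qquad s_0=s_g-\epsilon .$$
This defines the constant $c$ of Theorem 1.1.

For dyadic $N\ge2$, let $P_N$ project onto $N/2<|k|\le N$, and let $P_1$ project onto $|k|\le1$. Write $X^\beta=X^{0,\beta}$. Let $u^\sharp$ denote the function with space-time Fourier transform $|\widetilde u|$.

Functions on a time interval $I$ are extended by zero. Multiplication by $1_I$ is bounded on $X^{s,\beta}$ for $|\beta|<\frac12$, uniformly in $I$.

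We use the $2$-variation norm, as in [KT]. For $|I|\le1$ and $y(t)=e^{it\omega(D)}u(t)$, set
$$\|u\|_{V(I)}=\sup_I\|y\|_2+\sup_{t_0<\dots<t_n\in I}\Big(\sum_j\|y(t_{j+1})-y(t_j)\|_2^2\Big)^{1/2}.$$
This norm is subadditive when $I$ is split into two closed intervals.

We have $\int\|y(t+h)-y(t)\|_2^2\,dt\lesssim|h|\|u\|_{V(I)}^2$. Averaging over $|h|\le1/L$ shows that the part of $u$ with modulation $|\tau+\omega(k)|\ge L$ has $L^2$ norm $O(L^{-1/2}\|u\|_{V(I)})$. Also $\|u\|_{L^2}\le|I|^{1/2}\|u\|_{V(I)}$. Hence
$$\|u\|_{X^\beta}\lesssim|I|^{\frac12-\beta}\|u\|_{V(I)},\qquad0\le\beta<\tfrac12.\tag{3.1}$$

Suppose that $i\partial_tu=\omega(D)u+F$ on $I=[t_0,t_1]$. Dualizing the variation sum against piecewise free solutions gives
$$\|u\|_{V(I)}\le\|u(t_0)\|_2+C\sup_{\|w\|_{V(I)}\le1}\Big|\int_I\!\int F\bar w\Big|.\tag{3.2}$$
In particular, with $b=\frac7{16}$,
$$\|u\|_{X^b}+\|u\|_{L^\infty L^2}\lesssim\|u(t_0)\|_2+|I|^{1/16}\|F\|_{X^{-b}}.\tag{3.3}$$
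Estimates (3.1)–(3.3) hold with the same constants for any real symbol in place of $\omega$.

We also need a counting fact. Let $\varphi$ be continuous on $[-N,N]$, with minimum $\varphi_0$ and $\varphi''\gtrsim N^{2\alpha-2}$ in distributions. Then $|\varphi'|\gtrsim N^{\alpha-1}(\varphi-\varphi_0)^{1/2}$ almost everywhere. Integrating on the two monotone branches gives
$$\#\{k:|k|\le N,\ |\varphi(k)-\tau|\le L\}\lesssim1+N^{1-\alpha}L\,(L+|\tau-\varphi_0|)^{-1/2}.\tag{3.4}$$

The next lemma follows Bourgain's counting argument [B]. Variants appear in [CHKL, MS].

**Lemma 3.1.** *If $u_3$ and $u_4$ have spatial frequencies $O(N_3)$ and $O(N_4)$, then*
$$\iint|u_1u_2u_3u_4|\lesssim(N_3N_4)^{s_g}\prod_j\|u_j\|_{X^{3/8}}.$$

*Proof.* It suffices to bound $\|u_1u_3\|_{L^2}$ by $CN_3^{s_g}\|u_1\|_{X^{3/8}}\|u_3\|_{X^{3/8}}$. Consider pieces with dyadic modulations $1\le L_{\min}\le L_{\max}$. Apply Cauchy–Schwarz, and (3.4) with $\varphi(k)=\omega(k)+\omega(n-k)$. The resulting $L^2\times L^2\to L^2$ bound is
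$$N_3^{s_g}L_{\min}^{1/2}L_{\max}^{1/4}=N_3^{s_g}(L_{\min}L_{\max})^{3/8}(L_{\min}/L_{\max})^{1/8}.$$
Sum by Schur's test. ∎

In particular,
$$\|u\|_{L^4}\lesssim N^{s_g/2}\|u\|_{X^{3/8}}\quad\text{if $u$ has frequencies }O(N).\tag{3.5}$$
Since $\sigma>s_g/2$, this gives $X^{\sigma,b}\subset L^4$.

**Lemma 3.2.** *If $u_j=P_{N_j}u_j$, $N_1\ge N_2\ge N_3$ and $|I|\le1$, then*
$$\|u_1^\sharp u_2^\sharp u_3^\sharp\|_{L^2}\lesssim\log^4(2N_1)\,(N_2N_3)^{s_g}\big(1+|I|N_3^{2\alpha-1}\big)^{1/2}\prod_j\|u_j\|_{V(I)}.$$

*Proof.* Let $\Phi(x,y)=\omega(x)+\omega(y)+\omega(n-x-y)$. For $L\ge1$, let $\mathcal N(L)$ be the supremum over $n,\tau$ of the number of integer points with $|x|\le N_2$, $|y|\le N_3$ and $|\Phi-\tau|\le 3L$.

The function $\varphi(y)=\min_{|x|\le N_2}\Phi(x,y)$ is $\omega(y)$ plus a convex function. Apply (3.4) first in $x$, and then in $y$ on the dyadic sets $L+|\tau-\varphi(y)|\sim D$. This gives
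$$\mathcal N(L)\lesssim N_3+N_2^{1-\alpha}L\sum_{D\ge1}D^{-\frac12}\min(N_3,D^{\frac12}N_3^{1-\alpha})\lesssim N_3+L(N_2N_3)^{1-\alpha}\log(2N_3).$$
Trivially, also $\mathcal N(L)\lesssim N_1^2$.

Decompose each $u_j$ into modulations $2^{m_j}/|I|$ with $m_j\ge0$, the first piece containing all smaller modulations. Let $m=\max m_j$ and $L=2^m/|I|$. By Cauchy–Schwarz and the $L^2$ bounds preceding (3.1), each triple of pieces contributes at most $C(\mathcal N(L)/L)^{1/2}\prod\|u_j\|_{V(I)}$.

There are $O((1+m)^2)$ triples for each $m$. For $2^m>N_1^4$ use the trivial count. Otherwise use the first count, together with $N_3\le N_3^{2\alpha-1}(N_2N_3)^{1-\alpha}$. ∎

Finally, consider integer quadruples with $k_1-k_2+k_3-k_4=0$. Write $j=k_2-k_1$, $l=k_4-k_1$ and $k_{\max}=\max|k_i|$. For a symbol $W$,
$$\Omega_W:=W(k_1)-W(k_2)+W(k_3)-W(k_4)=jl\int_0^1\!\!\int_0^1W''(k_1+xj+yl)\,dx\,dy.\tag{3.6}$$
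Hence, as in [DET], for $jl\ne0$,
$$|\Omega_\omega|\gtrsim|jl|\,k_{\max}^{2\alpha-2}.\tag{3.7}$$

## 4. Global a priori bounds

Both signs are allowed in this section. Smooth solutions are global, by the $H^\alpha$ local theory, conservation of mass and energy, and the Gagliardo–Nirenberg inequality [DET]. Define
$$e_N(t)=\sum_k\min(1,|k|/N)^{2\alpha}|\hat u(t,k)|^2.$$

**Proposition 4.1.** *Let $R,T\ge1$, and let $u$ be a smooth solution with $\|u(0)\|_{H^{s_0}}\le R$. For all dyadic $N$ and $|t|\le T$,*
$$e_N(t)\le Ce_N(0)+C_{R,T}N^{-2s_0-\nu}.\tag{4.1}$$
*Moreover, $\|1_{[-T,T]}u\|_{X^{\sigma,b}}\le C_{R,T}$.*

*Proof.* It suffices to consider $t\ge0$. Let $B$ be a large constant multiple of $R$. Let $N_0$ be a large dyadic number, to be chosen in terms of $B$ and $T$. Put
$$N_*=N_0^{1-s_0/\alpha},\qquad c_K=B\big(\min(1,N_*/K)^\alpha+K^{-s_0}\big),\qquad A_N=B(N_*^{s_g}+N^\epsilon).$$
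Then
$$\sum_{K\le N}K^{s_g}c_K\lesssim A_N,\qquad c_K\lesssim BK^{-s_0}\ \text{ for }K\gtrsim N_0.\tag{4.2}$$
Also $4s_g(1-s_0/\alpha)=\alpha-(2\alpha-1)^2/\alpha+4s_g\epsilon/\alpha\le\alpha-\nu$. Therefore
$$A_N^4\lesssim B^4N^{\alpha-\nu}\qquad(N\ge N_0).\tag{4.3}$$

We make the bootstrap assumption that, for some $T'\le T$,
$$\|P_Ku(t)\|_2\le c_K\qquad\text{for all dyadic $K$ and all }t\in[0,T'].\tag{4.4}$$
Implicit constants in Steps 1–4 are independent of $B$, $N_0$, $T$ and $T'$.

*Step 1: short-time bounds.* For $0<\varrho\le1$, set
$$Y(\varrho)=\sup_N\ \sup_{I\subset[0,T'],\ |I|\le\varrho A_N^{-4}}\|P_Nu\|_{V(I)}/c_N .$$
Then $Y(2\varrho)\le2Y(\varrho)$. Since $u$ is smooth, $Y(\varrho)\le2$ for small $\varrho$.

Apply (3.2) to $P_Nu$, and decompose the cubic term into frequencies $N_1\ge N_2\ge N_3$, where $N_1\gtrsim N$. Divide $I$ into $O((N_1/N)^{4\epsilon})$ intervals of length at most $\varrho A_{N_1}^{-4}$. By Lemma 3.1 and (3.1), this frequency piece contributes at most
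$$C(N_1/N)^{4\epsilon}\,\varrho^{1/2}A_{N_1}^{-2}\,\big(N_3\min(N,N_2)\big)^{s_g}\,c_{N_1}c_{N_2}c_{N_3}\,Y(\varrho)^3.$$
Either $N_1\sim N$ or $N_2\sim N_1$. So by (4.2), the sum over $N_2$ and $N_3$ is $O(\varrho^{1/2}(N_1/N)^{4\epsilon-s_g}c_NY^3)$. Summing over $N_1$ gives
$$Y(\varrho)\le1+C\varrho^{1/2}Y(\varrho)^3.$$
Repeated doubling now gives $Y(\varrho_0)\le2$ for some $\varrho_0=\varrho_0(\alpha)>0$. That is,
$$\|P_Nu\|_{V(I)}\le2c_N\qquad\text{if }|I|\le\varrho_0A_N^{-4}.\tag{4.5}$$

*Step 2: a modified energy.* Fix $N\ge N_0$ and let $W(x)=N^{2\alpha}W_0(x/N)$. Here $W_0$ is even, smooth away from $0$, nondecreasing on $[0,\infty)$, equal to $\omega$ on $[-1,1]$, and constant for $|x|\ge2$. Thus $|W''|\lesssim\omega''$ and $|W'|\lesssim N^{2\alpha-1}$.

Define $\mu=\Omega_W/\Omega_\omega$ when $jl\ne0$, and $\mu=1_{\{k_{\max}\le N\}}$ when $jl=0$. Then $\mu=1$ if $k_{\max}\le N$, and $\mu=0$ if all $|k_i|\ge2N$. Moreover,
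$$|\mu|\lesssim\min(1,N/k_{\max})^{2\alpha-1}.\tag{4.6}$$
Indeed, (3.6) gives $|\mu|\lesssim1$. If $k_{\max}\ge4N$ and $\mu\ne0$, then $\max(|j|,|l|)\gtrsim k_{\max}$, while $|\Omega_W|\lesssim N^{2\alpha-1}\min(|j|,|l|)$. So (4.6) follows from (3.7).

Write $\hat u_i=\hat u(t,k_i)$ and define
$$\mathcal E=\sum_kW(k)|\hat u(k)|^2+\mathcal E_4,\qquad\mathcal E_4=\frac\iota2\sum_{k_1-k_2+k_3=k_4}\mu\,\hat u_1\overline{\hat u_2}\hat u_3\overline{\hat u_4}.$$
The quadratic term is comparable to $N^{2\alpha}e_N$. Its derivative is $\frac{i\iota}2\sum\Omega_W\hat u_1\overline{\hat u_2}\hat u_3\overline{\hat u_4}$, which cancels the contribution of the linear flow to $\mathcal E_4'$. By the symmetries of $\mu$,
$$\mathcal E'=-2\operatorname{Im}\sum\mu\,\hat u_1\overline{\hat u_2}\hat u_3\,\overline{\widehat{|u|^2u}(k_4)}.\tag{4.7}$$

*Step 3: the correction term.* Order the dyadic frequencies in $\mathcal E_4$ as $N_1\ge\dots\ge N_4$. Then $N_1\sim N_2$ and $N_4\lesssim N$. Young's inequality gives
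$$|\mathcal E_4|\lesssim\sum\min(1,N/N_1)^{2\alpha-1}c_{N_1}^2\,N_3^{1/2}c_{N_3}\,N_4^{1/2}c_{N_4}.$$
Since $\alpha>\frac12$ and $N\ge N_0$,
$$\sum_{K\le K_0}K^{1/2}c_K\lesssim BN^{(1-s_0/\alpha)/2}\max(1,K_0/N)^{1/2-s_0}.$$
For $N_1>N$, the resulting power of $N_1/N$ is $\frac32-2\alpha-3s_0=-\frac\alpha2+3\epsilon<0$. Therefore $|\mathcal E_4|\lesssim B^4N^{1-s_0/\alpha}\log N$. Since $(2\alpha-1)(1-s_0/\alpha)>\nu$, this gives
$$N^{-2\alpha}|\mathcal E_4|\lesssim B^4N^{-2s_0-\nu}.\tag{4.8}$$

*Step 4: the increment.* The part of (4.7) with all six frequencies at most $N/4$ equals $-2\operatorname{Im}\int|P_{\le N/4}u|^6=0$.

In the remainder, order the six dyadic frequencies as $N_1\ge\dots\ge N_6$, so that $N_1\sim N_2\gtrsim N$. Three of the six frequencies are arguments of $\mu$. So (4.6) gives $|\mu|\lesssim\min(1,N/N_5)^{2\alpha-1}$.

Split $[0,t]$ into $O(TA_{N_1}^4)$ intervals $I$ of length at most $\varrho_0A_{N_1}^{-4}$. On each one, take absolute values of the space-time Fourier transforms. Apply Lemma 3.2 to the triples $(N_1,N_3,N_5)$ and $(N_2,N_4,N_6)$. By (4.5) and the bound on $\mu$, the contribution of $I$ is at most
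$$C\log^8(2N_1)\,\big(1+|I|N^{2\alpha-1}\big)\,c_{N_1}^2\prod_{i=3}^6N_i^{s_g}c_{N_i}.$$
Sum over the intervals and frequencies, using (4.2), (4.3) and $8\epsilon<2s_0$:
$$\begin{aligned}
N^{-2\alpha}|\mathcal E(t)-\mathcal E(0)|&\lesssim TN^{-2\alpha}\sum_{N_1\gtrsim N}\log^8(2N_1)\,c_{N_1}^2A_{N_1}^4\big(A_{N_1}^4+N^{2\alpha-1}\big)\\
&\lesssim TB^{10}N^{-2s_0}\big(N^{-2\nu}+N^{\alpha-1-\nu}\big)\log^8N\\
&\lesssim TB^{10}N^{-2s_0-\nu}.
\end{aligned}$$
Together with (4.8), this proves
$$e_N(t)\le Ce_N(0)+CTB^{10}N^{-2s_0-\nu}\qquad(N\ge N_0,\ 0\le t\le T').\tag{4.9}$$

*Step 5: closing the bootstrap.* Choose $N_0$ with $TB^{10}N_0^{-\nu}\le1$. Then $e_N(t)\lesssim R^2N^{-2s_0}$ for $N\ge N_0$. This gives $\|P_Ku\|_2\lesssim RK^{-s_0}$ for $K\ge N_0$. The case $N=N_0$ and mass conservation give $\|P_Ku\|_2\lesssim R\min(1,N_*/K)^\alpha$ for $K\le N_0$.

If $B/R$ is large enough, these bounds improve (4.4) by a factor of two. By continuity we may take $T'=T$.

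Now (4.1) follows from (4.9), and from mass conservation when $N<N_0$. Finally, summing (4.5) over intervals gives
$$\|1_{[0,T]}P_Nu\|_{X^b}\le C_{R,T}N^{4\epsilon-s_0}=C_{R,T}N^{-\sigma-\epsilon},$$
which proves the $X^{\sigma,b}$ bound. ∎

## 5. The difference estimate

In this section $\iota=1$.

**Proposition 5.1.** *For all $B,T>0$ there are $C,\gamma>0$ with the following property. Let $u^1,u^2\in C([0,T];H^\sigma)$ be solutions of (1.1) with*
$$\|u^i\|_{L^\infty H^\sigma}+\|1_{[0,T]}u^i\|_{X^{\sigma,b}}\le B.$$
*Then $\|u^1-u^2\|_{L^\infty L^2}\le C\|u^1(0)-u^2(0)\|_2^\gamma$.*

Implicit constants in this section may depend on $B$.

Such solutions conserve mass. To see this, integrate the derivative of $\|P_{\le N}u\|_2^2$ and let $N\to\infty$, using $u\in L^4$. After multiplying $u^i$ by $e^{2it\|u^i\|_2^2}$, it therefore suffices to prove the estimate for the equation
$$i\partial_tu=\omega(D)u+|u|^2u-2\|u\|_2^2u .$$
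We use the decomposition
$$|u|^2u-2\|u\|_2^2u=\mathcal R(u)-\sum_k|\hat u(k)|^2\hat u(k)e^{ikx},\qquad\widehat{\mathcal R(u)}(k_4)=\sum_{jl\ne0}\hat u_1\overline{\hat u_2}\hat u_3.\tag{5.1}$$

We work on a short interval $I$ starting at $0$, whose length will depend only on $B$ and $\alpha$. All functions are cut off to $I$, and $v=u^1-u^2$.

### 5.1. Frequency blocks

Let $n_m=m^{1/(\alpha-2\theta)}$, so that $n_{m+1}-n_m\sim n_m^{1-\alpha+2\theta}$. Fix a large $m_0=m_0(\alpha)$. For $m\ge m_0$, the middle third of $[n_m,n_{m+1}]$ contains $\gtrsim n_m^\theta$ disjoint zones of the form
$$\{k:|k-d|\le8|d|^{1-\alpha+\theta}\},\qquad d\in\mathbb Z+\tfrac12 .$$
Choose a zone on which the sum of the squared $X^{\sigma,b}$ norms of $u^1$ and $u^2$ is smallest. Call its centre a *cut point*. Do the same for negative frequencies.

Let $Z$ be the union of the chosen zones, and $P_Z$ the corresponding projection. By the pigeonhole principle,
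$$\|P_Zu^i\|_{X^{\sigma+\theta/2,b}}\lesssim1.\tag{5.2}$$

The cut points divide $\mathbb Z$ into blocks $J$. For the bounded central block, put $N_J=1$ and $\omega_J=\omega$. For each other block, pick $n\in J$ and put
$$N_J=|n|,\qquad \omega_J(k)=\omega(n)+\omega'(n)(k-n)+h^2(k-n)^2,\qquad h=\sqrt{\omega''(n)/2}\sim N_J^{-2s_g}.$$
Such a block has length comparable to $N_J^{1-\alpha+2\theta}$. The intervals $J^*=J-J+J$ have bounded overlap. On $J^*$ we have $\langle k\rangle\sim N_J$ and
$$|\omega-\omega_J|\lesssim N_J^{-\alpha+6\theta}\le N_J^{-\kappa}.\tag{5.3}$$
In particular, for frequencies in $J^*$, the $X^{\pm b}$ norms defined by $\omega$ and by $\omega_J$ are uniformly equivalent.

By (5.1), $u_J=P_Ju$ satisfies
$$i\partial_tu_J=\omega_J(D)u_J+|u_J|^2u_J+F_J(u),\tag{5.4}$$
where
$$F_J(u)=\big(P_J\mathcal R(u)-\mathcal R(u_J)\big)-2\|u_J\|_2^2u_J+(\omega-\omega_J)(D)u_J.$$
The frequencies of $F_J(u)$ lie in $J^*$.

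**Lemma 5.2.** *We have*
$$\|F_J(u^i)\|_{X^{-b}}\lesssim N_J^{-\sigma-\kappa},\qquad\sum_JN_J^{2\kappa}\|F_J(u^1)-F_J(u^2)\|_{X^{-b}}^2\lesssim\|v\|_{X^b}^2.$$

*Proof.* The last two terms of $F_J$ satisfy both estimates even in $L^2_{t,x}$. This follows from (5.3) and $\|u^i_J\|_{L^\infty L^2}\lesssim N_J^{-\sigma}$.

The first term involves only quadruples with $jl\ne0$ that are not contained in a single block. Define
$$\Lambda(w_1,\dots,w_4)=\sum\langle k_{\max}\rangle^\kappa\int_{\tau_1-\tau_2+\tau_3=\tau_4}\prod_i|\widetilde w_i(\tau_i,k_i)|,$$
where the sum runs over these quadruples. Suppose that two of the arguments, in any positions, belong to $\{u^1,u^2\}$, and call the other two $w$ and $w'$. We claim that
$$\Lambda\lesssim\|w\|_{X^b}\|w'\|_{X^b}.\tag{5.5}$$

Normalize the two norms on the right to $1$, and omit the weight $\langle k_{\max}\rangle^\kappa$ for the moment. Decompose into dyadic frequencies, ordered as $N=N_1\ge\dots\ge N_4$. Lemma 3.1, applied to the functions $w_i^\sharp$, bounds each piece by
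$$C(N_3N_4)^{s_g-\sigma}\le CN^{12\epsilon}.$$
This suffices for bounded $N$. For large $N$ we improve it in three cases.

*Case 1: $|\Omega_\omega|\ge N^{\theta/2}$.* One of the four modulations is $\gtrsim N^{\theta/2}$. Since $b-\frac38=\frac1{16}$, we gain a factor $N^{-\theta/32}$.

*Case 2: $|\Omega_\omega|<N^{\theta/2}$ and $|j|+|l|\ge N^{1-\alpha+\theta}$.* By (3.7), $|jl|\lesssim N^{2-2\alpha+\theta/2}=o(N)$. Since $j$ and $l$ are nonzero integers, both are $o(N)$, so all four frequencies are comparable to $N$. Also $\min(|j|,|l|)\lesssim N^{2s_g-\theta/2}$.

For fixed $j$, or fixed $l$, Cauchy–Schwarz bounds the remaining sum by $\prod\|w_i^\sharp\|_{L^4_tL^2_x}\lesssim\prod\|w_i\|_{X^b}$. So this case contributes $O(N^{2s_g-\theta/2-2\sigma})=O(N^{12\epsilon-\theta/2})$.

*Case 3: $|j|+|l|<N^{1-\alpha+\theta}$.* The four frequencies span an interval of length $|j|+|l|$, and this interval contains a cut point. Hence all four lie in $Z$. By (5.2), we gain a factor $N^{-\theta}$.

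Since $12\epsilon+\kappa<\theta/32$, the dyadic sum converges with the weight included. This proves (5.5).

For the difference estimate, dualize against functions $w_J$ with frequencies in $J^*$, and expand the trilinear difference. Apply (5.5) with $w=v$ and $w'=\sum_Jw_J^\sharp$. By bounded overlap, $\|w'\|_{X^b}^2\lesssim\sum\|w_J\|_{X^b}^2$.

For the first estimate, note that some input frequency satisfies $\langle k_i\rangle\gtrsim N_J$. Move the factor $N_J^\sigma$ onto that input, and apply (5.5) with $w=\langle D\rangle^\sigma u^i$. ∎

### 5.2. Stability of one block

Put $D_J=\|F_J(u^1)-F_J(u^2)\|_{X^{-b}}+N_J^{-\kappa}\|v_J\|_{X^b}$.

**Lemma 5.3.** *If $|I|$ is small enough in terms of $B$ and $\alpha$, then for every block $J$,*
$$\|v_J\|_{X^b}+\|v_J\|_{L^\infty L^2}\lesssim N_J^\kappa\big(\|v_J(0)\|_2+|I|^{1/16}D_J\big).$$

*Proof.* For the central block this follows from (3.3) and Lemma 3.1. For any other block, write $N=N_J$ and define $z^i$ by
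$$u_J^i(t,x)=\sqrt2\,e^{i(nx-\omega(n)t)}\,z^i\Big(t,\frac{x-\omega'(n)t}h\Big).$$
The function $z^i(t,y)$ has period $P=2\pi/h\sim N^{1-\alpha}$. By (5.4), it solves (1.2) with a forcing term. Let $r^i$ be the Duhamel integral of that forcing, so that $r^i(0)=0$ and
$$(i\partial_t+\partial_y^2)(z^i-r^i)=2|z^i|^2z^i.$$
Both $z^i$ and $r^i$ have frequencies $O(N^{2\theta})$.

Norms of periodic functions will be taken over one period. Up to constants, the rescaling multiplies $L^p$ norms in space by $h^{-1/p}$. By (3.5), a function with frequencies in $J^*$ and $X^b$ norm $1$ therefore rescales to a function with $L^4_{t,y}$ and $L^2_{t,y}$ norms $O(h^{-1/2})=O(N^{s_g})$. Using (3.3) and Lemma 5.2, we obtain
$$\|z^i\|_{L^4\cap L^\infty L^2}\lesssim N^{6\epsilon},\qquad\|r^i\|_{L^4\cap L^\infty L^2}\lesssim|I|^{1/16}N^{6\epsilon-\kappa},\tag{5.6}$$
$$\|z^1-z^2\|_{L^4\cap L^2}\lesssim N^{s_g}\|v_J\|_{X^b},\qquad\|r^1-r^2\|_{L^4\cap L^\infty L^2}\lesssim|I|^{1/16}N^{s_g}D_J.\tag{5.7}$$

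We now transfer the problem to the line. Let $\ell=N^{3\theta}$. Since $4\theta\le1-\alpha$, we have $\ell/P\lesssim N^{-\theta}$. By averaging, there is $y_0$ such that
$$\|z^i\|_{L^4(I\times[y_0-\ell,\,y_0+\ell])}\lesssim N^{6\epsilon-\theta/4},\qquad i=1,2.\tag{5.8}$$
Choose a cutoff $0\le\phi\le1$ that equals $1$ on $[y_0,y_0+P]$, is supported in $[y_0-\ell,y_0+P+\ell]$, and satisfies $|\phi^{(m)}|\lesssim\ell^{-m}$ for $m=1,2$.

On $I\times\mathbb R$, the functions $\zeta_i=\phi z^i$ satisfy the integral equation of Corollary 2.4, with $\zeta_i^0=\phi z^i(0)$ and
$$\rho_i=\phi r^i+\mathcal D\Big(2\phi'\partial_y(z^i-r^i)+\phi''(z^i-r^i)+2(\phi-\phi^3)|z^i|^2z^i\Big).$$
Estimate the two commutator terms in $L^1_tL^2_y$. They gain a factor $N^{2\theta}/\ell=N^{-\theta}$. Estimate the cubic term in $L^{4/3}$, using (5.8) and periodicity. By (2.11), (5.6) and (5.7),
$$\|\rho_i\|_{L^4}\lesssim|I|^{\frac1{16}}\big(N^{6\epsilon-\kappa}+N^{6\epsilon-\theta}+N^{18\epsilon-3\theta/4}\big)\lesssim|I|^{\frac1{16}}N^{-\kappa/2},$$
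$$\|\rho_1-\rho_2\|_{L^4}\lesssim|I|^{\frac1{16}}N^{s_g}\Big(D_J+\big(N^{-\theta}+N^{12\epsilon-\theta/2}\big)\|v_J\|_{X^b}\Big)\lesssim|I|^{\frac1{16}}N^{s_g}D_J.$$

Take $M=C_BN^{6\epsilon}$ with $C_B$ large. Our choice of parameters gives $6\epsilon(C_*+2)=\kappa/2$. Hence $\|\rho_i\|_{L^4}\le M^{-C_*}$ once $|I|$ is small, uniformly in $N$. Corollary 2.4 then gives
$$\|z^1-z^2\|_{L^4}\le\|\zeta_1-\zeta_2\|_{L^4}\lesssim M^{C_*}N^{s_g}\big(\|v_J(0)\|_2+|I|^{1/16}D_J\big).$$
Undoing the scaling and using the dual of (3.5),
$$\big\||u_J^1|^2u_J^1-|u_J^2|^2u_J^2\big\|_{X^{-b}}\lesssim N^{s_g/2}h^{3/4}M^2\|z^1-z^2\|_{L^4}\sim N^{-s_g}M^2\|z^1-z^2\|_{L^4}.$$
Apply (3.3), with the symbol $\omega_J$, to the difference of the two equations (5.4). Since $M^{C_*+2}\lesssim N^\kappa$, the lemma follows. ∎

### 5.3. Proof of Proposition 5.1

Square-sum Lemma 5.3 over the blocks and use Lemma 5.2:
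$$\|v\|_{X^b}+\|v\|_{L^\infty(I;L^2)}\lesssim\|v(0)\|_{H^\kappa}+|I|^{1/16}\|v\|_{X^b}.$$
For small $|I|$ the last term is absorbed. Since $2\kappa\le\sigma$, interpolation with the $H^\sigma$ bound gives
$$\|v\|_{L^\infty(I;L^2)}\lesssim\|v(0)\|_2^{1/2}.$$
The length of $I$ depends only on $B$ and $\alpha$, so finitely many iterations cover $[0,T]$. ∎

## 6. Proofs of Theorems 1.1 and 1.2

### Proof of Theorem 1.1

Uniqueness follows from Proposition 5.1 and time reversal.

Let $s_1=s_g+\nu/4$, and suppose first that $s_0\le s\le s_1$. Multiply (4.1) by $N^{2s}$ and sum over dyadic $N>K$. For smooth solutions of either sign,
$$\sup_{|t|\le T}\|P_{>K}u(t)\|_{H^s}^2\lesssim\sum_k\min\Big(1,\frac{\langle k\rangle}K\Big)^{2\alpha-2s}\langle k\rangle^{2s}|\hat u_0(k)|^2+C_{R,T}K^{-\nu/4}.\tag{6.1}$$
Together with mass conservation, this bounds the $H^s$ norm on $[-T,T]$. The right side tends to zero as $K\to\infty$, uniformly for $u_0$ in a compact subset of $H^s$.

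Approximate $u_0$ in $H^s$ by smooth data. By Propositions 4.1 and 5.1, the corresponding solutions are bounded in $X^{\sigma,b}$ on $[-T,T]$, and are Cauchy in $C([-T,T];L^2)$. By (6.1), they are Cauchy in $C([-T,T];H^s)$. By (3.5) and interpolation, they also converge in $L^4$.

The limit is therefore a solution in the stated class, and it inherits (6.1) and the $X^{\sigma,b}$ bound. Applying Proposition 5.1 and (6.1) to any convergent sequence of $H^s$ data gives continuous dependence.

For $s>s_1$, Lemma 3.1 and dyadic summation give the tame estimate
$$\||u|^2u\|_{X^{s,-3/8}}\lesssim\|u\|_{X^{s_1,3/8}}^2\|u\|_{X^{s,3/8}},$$
together with its trilinear version. The standard contraction argument in $X^{s,9/16}$, as in [DET], then gives local well-posedness in $H^s$ with lifespan depending only on the $H^{s_1}$ norm. That norm is bounded on bounded time intervals by (6.1). This completes the proof. ∎

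### Proof of Theorem 1.2(a)

By [CHKL, Theorem 1.1], the focusing equation is locally well-posed in $H^s(\mathbb T)$ for $s\ge s_g$. For $s_g\le s\le s_1$, estimate (6.1) passes to these solutions by smooth approximation. It confines each trajectory, on bounded time intervals, to a compact subset of $H^s$. The local theory can therefore be iterated to any time. For $s>s_1$, use the tame estimate as above. ∎

### Proof of Theorem 1.2(b)

We adapt the wave packet argument of [CHKL] to the circle. We use the following consequence of the phase decoherence construction of Christ, Colliander and Tao [CCT]:

> For each $\varrho>0$ there is $c_\varrho>0$ such that, for every $\delta>0$, there are solutions $q_1,q_2$ of (1.2) and a time $t_0>0$ with $\|q_i\|_2\le\varrho$, $\|q_1(0)-q_2(0)\|_2\le\delta$ and $\|q_1(t_0)-q_2(t_0)\|_2\ge c_\varrho$.

By density we may take $q_1$ and $q_2$ to be Schwartz. For a large integer $N$, put
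$$h^2=\omega''(N)/2,\qquad L=h^{-2}N^{-2s},\qquad \Gamma=h^2L^2.$$
As $N\to\infty$ we have $L\to\infty$, $L/N\to0$ and $\Gamma\sim N^{4(s_g-s)}\to\infty$. The substitution
$$u(t,x)=\sqrt{2\Gamma}\,e^{i(Nx-\omega(N)t)}\,z\big(\Gamma t,L(x-\omega'(N)t)\big)$$
turns (1.1) into $i\partial_tz=\omega_N(D)z+2|z|^2z$ on $\mathbb R/2\pi L\mathbb Z$, where
$$\omega_N(\xi)=\Gamma^{-1}\big(\omega(N+L\xi)-\omega(N)-\omega'(N)L\xi\big).$$

We have $|\omega_N(\xi)-\xi^2|\lesssim(L/N)|\xi|^3$ for all $\xi$. For $|L\xi|\le N/2$ this is Taylor's theorem. Otherwise it follows from $|\omega_N(\xi)|\lesssim\xi^2$.

Let $\chi\in C_c^\infty(-\pi,\pi)$ equal $1$ near $0$. The periodic extension of $\chi(y/L)q_i$ solves the equation for $z$ up to an error that is $o(1)$ in $C([0,t_0];H^1)$. The space $H^1$ is an algebra uniformly in $L\ge1$. So by Gronwall's inequality, the exact solution $z_i$ with the same datum differs from this extension by $o(1)$ in $C([0,t_0];H^1)$.

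Finally, with Lebesgue measure in $y$,
$$\|u\|_{H^s}=\pi^{-1/2}\|N^{-s}\langle N+LD\rangle^sz\|_2=\pi^{-1/2}\|z\|_2+O(L/N)\|z\|_{H^1}.$$
For large $N$ we thus obtain smooth data with $H^s$ norms $O(\varrho)$ and mutual distance $O(\delta)$. Their solutions are at distance $\gtrsim c_\varrho$ at time $t_0/\Gamma<T$. Since $\delta$ is arbitrary, uniform continuity fails. ∎
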